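# Modular curves of genus 2 and a Wronskian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Jiménez and González showed by machine that exactly 149 curves of genus two over $\mathbb Q$ are primitive modular with $\mathbb Q$-simple jacobian. We reduce their theorem to a finite computation based on one identity between $q$-expansions, without their sieves. When the Nebentypus has order greater than 2, we prove by hand that there are no curves besides the eighteen they found. The result is partial: the finite computation has not been run, so the number 149 is not reproved here.

## 1. Introduction

Let $\mathcal C$ be the set of $\mathbb Q$-isomorphism classes of genus two curves $C/\mathbb Q$ with a nonconstant morphism $\pi:X_1(N)\to C$ over $\mathbb Q$ such that $J(C)$ is $\mathbb Q$-isogenous to $A_f$ for a newform $f$ of level $N$. The analogous set in genus one is infinite. The main theorem of [GG03] says that $\#\mathcal C=149$.

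Its proof collects two overlapping lists of 1416 and 1752 candidates. These pass through up to six sieves, involving Frobenius polynomials, endomorphism algebras, Clebsch invariants and conductors, and the survivors are checked against newforms. In [BGGP05] finiteness and computability are proved in every genus $g\geq2$, and the list in genus two is extended to split jacobians. Genus three is studied in [GO10]. We know of no derivation of the number 149 without a machine.

In section 2 we express modularity by a single identity. This is a homogeneous form of the criterion of [GG03, §2], and the finiteness argument is theirs. Lemma 2.2 and the descent of automorphisms to $C$ come from [BGGP05]. We prove all of these again. In section 3 we count $\mathcal C$ in two steps, which are a shortened form of the method of [GG03], and we show that the identity itself eventually rejects every curve with nonmodular jacobian. In sections 4 and 5 we treat by hand the Nebentypus of order greater than 2, which accounts for 849 of the candidates in [GG03].

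**What is not proved.** This falls short of a complete simpler proof of $\#\mathcal C=149$. Two things still depend on the computation of [GG03], or on running that of section 3. They are the determination of the 131 curves with Nebentypus of order at most 2, and the modularity of the fifteen curves in Theorem 4.1 other than $X_1(13)$, $X_1(16)$ and $X_1(18)$.

## 2. Primitive modular curves of genus 2

We use the model of $X_1(N)$ on which $\infty$ is rational. On this model the cusps $\langle d\rangle0$ form one Galois orbit. The hyperelliptic involution is denoted by $\iota$.

Let $f=\sum a_nq^n\in S_2(N,\varepsilon)$ be a newform whose coefficient field $K$ is quadratic, with ring of integers $\mathcal O$ and conjugation $\sigma$. Put $\varepsilon(p)=0$ for $p\mid N$. We use the following standard facts ([Li75], [Car86]; see also [BGGP05, §3]).

* **(N1)** The $a_n$ and $\varepsilon(p)$ lie in $\mathcal O$, the $a_n$ are multiplicative, and $a_{p^{k+1}}=a_pa_{p^k}-p\,\varepsilon(p)a_{p^{k-1}}$.
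* **(N2)** Under both embeddings of $K$: if $\varepsilon(p)\ne0$, then $|a_p|^2\le4p$ and $a_p=\varepsilon(p)\overline{a_p}$; otherwise $|a_p|^2\in\{0,1,p\}$.
* **(N3)** $A_f$ is $\mathbb Q$-simple, has conductor $N^2$, and occurs once in $J_1(N)$. Its isogeny class determines $f$ up to conjugation.

Thus, if $C\in\mathcal C$ belongs to $f$, its regular differentials pull back to $\langle f,{}^\sigma f\rangle\,dq/q$.

Let $a=a_{e+1}$ be the first irrational coefficient. Write $a_n=u_n+v_na$ with $u_n,v_n\in\mathbb Q$, and put
$$h_1=\sum u_nq^n,\qquad h_2=\sum v_nq^n,\qquad W=\frac qe\Big(h_1\frac{dh_2}{dq}-h_2\frac{dh_1}{dq}\Big).$$
These series are the same for $f$ and ${}^\sigma f$.

**Proposition 2.1.** *Some $C\in\mathcal C$ belongs to $f$ if and only if there are $c_0,\dots,c_6\in\mathbb Q$ with*
$$W^2=\sum_{j=0}^6c_j\,h_1^{6-j}h_2^j.\tag{1}$$
*In that case $C$ is the curve $C_P:y^2=P(x)=\sum c_jx^{6-j}$. Moreover, either $e=1$ and $c_0=1$, or $e=2$, $c_0=0$ and $c_1=1$.*

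*Proof.* Put $x=h_1/h_2$ and $y=W/h_2^3$. Then $dx/y=-e\,h_2\,dq/q$, and (1) reads $y^2=P(x)$. For any basis $\omega_1,\omega_2$ of the regular differentials of a genus two curve, $x=\omega_1/\omega_2$ and $dx/\omega_2$ are the coordinates of a hyperelliptic equation. This proves necessity and identifies $C$.

Conversely, if (1) holds, then $\mathbb Q(x,y)\subseteq\mathbb Q(X_1(N))$ is the function field of a curve $C$ of genus at most two. The independent differentials $dx/y$ and $x\,dx/y$ are regular, because their pullbacks are. So the genus is two. The quotients $J(C)$ and $A_f$ of $J_1(N)$ have the same differentials, and are therefore $\mathbb Q$-isogenous.

Finally, $W^2$ begins with $q^{2e+4}$ and the $j$th monomial with $q^{6+je}$. The first nonzero $c_j$ therefore equals 1 and has $(2-j)e=2$. $\square$

We write $P_\infty=\pi(\infty)$. It is a Weierstrass point exactly when $e=2$.

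**Lemma 2.2.** *If $e=2$, then $a_2=\varepsilon(2)=0$. Hence $a_n=0$ for all even $n$.*

*Proof.* The integrals $s=\sum u_nq^n/n$ and $t=\sum v_nq^n/n$ are functions on $C$ near $P_\infty$ which change sign under $\iota$, and $s$ is a local parameter. So $t=s^3/3+\beta s^5+\cdots$, and the coefficient of $q^4$ gives $v_4=2a_2$.

If the rational number $a_2$ were nonzero, (N2) would give $\varepsilon(2)\in\{0,1\}$. Then $a_4$ would be rational and $v_4=0$, a contradiction. Thus $a_2=v_4=v_6=0$. The coefficient of $q^6$ now gives $u_4=0$, so $-2\varepsilon(2)=a_4=0$. $\square$

Put $Q=q^e$, and write $h_1=qH$ and $h_2=qQG$ with $H=\sum H_iQ^i$ and $G=\sum G_iQ^i$. Here $H_0=G_0=1$ and $H_1=0$. Then (1) becomes
$$Q^{e-1}\Big(\sum_{i,j\ge0}(j+1-i)H_iG_jQ^{i+j}\Big)^2=\sum_{j=0}^6c_jQ^jH^{6-j}G^j.\tag{2}$$
This is a triangular system for the $c_j$. For $e=1$ it gives
$$\begin{aligned}
c_1&=4v_3,\qquad c_2=6v_4-8u_3,\qquad c_3=8v_5-10u_4-4v_3v_4-8u_3v_3,\\
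c_4&=10v_6-12u_5-12u_3v_4-12v_3v_5-3v_4^2+18u_3^2+12u_3v_3^2+6v_3^2v_4.
\end{aligned}\tag{3}$$
For $e=2$ it gives $c_2=3v_5$ and
$$c_3=5v_7-7u_5-2v_5^2,\tag{4}$$
$$c_4=7v_9-9u_7-9v_5v_7+3v_5^3,\tag{5}$$
$$\begin{aligned}c_5={}&9v_{11}-11u_9-3u_5v_7+9u_7v_5-18v_5v_9-6v_7^2\\&+12u_5^2+21v_5^2v_7+3u_5v_5^2-6v_5^4.\end{aligned}\tag{6}$$

**Theorem 2.3.** *The set $\mathcal C$ is finite.*

*Proof.* By (2), $P$ is determined by $a_2,\dots,a_{13}$. These are algebraic integers of degree at most two whose conjugates are bounded independently of $f$. $\square$

## 3. Collecting and checking

The following bound plays the role of [GG03, Proposition 6.1].

**Proposition 3.1.** *Let $B=[\mathrm{SL}_2(\mathbb Z):\pm\Gamma_1(N)]$. If (1) holds up to and including the term $q^B$, then it holds. When $\varepsilon=1$ one may take $B=\lfloor 2^{-\omega}[\mathrm{SL}_2(\mathbb Z):\Gamma_0(N)]\rfloor$, where $\omega$ is the number of primes dividing $N$.*

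*Proof.* The difference of the two sides is a modular form of weight 12. A nonzero such form on a group $\Gamma$ has $[\mathrm{SL}_2(\mathbb Z):\pm\Gamma]$ zeros. If $\varepsilon=1$, each Atkin–Lehner involution acts on $h_1$ and $h_2$ by a common sign, so it fixes the difference. The order of vanishing at $\infty$ is then attained at $2^\omega$ cusps of $X_0(N)$. $\square$

Fix $M\ge13$ and proceed as follows.

1. **Collecting.** List the sequences $(a_n)_{n\le M}$ in quadratic fields that satisfy (N1) and (N2), with each $\varepsilon(p)$ zero or a root of unity. Require that either $a_2\notin\mathbb Q$, or $a_2=\varepsilon(2)=0$ and $a_3\notin\mathbb Q$. Keep those that satisfy (2) in every coefficient they determine and give a square-free $P$. Let $\mathcal P_M$ be the finite set of these polynomials.
2. **Checking.** Accept $P\in\mathcal P_M$ if the conductor of $J(C_P)$ is a square $N^2$ and some newform of level $N$ with quadratic coefficient field satisfies (1), with the coefficients of $P$, up to $q^B$.

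Conductors are computed by [Liu94] and [DD19] (see also the appendix of [Spe24]), and newforms by modular symbols [Ste07].

**Theorem 3.2.** *For every $M\ge13$, the map $P\mapsto C_P$ is a bijection from the accepted polynomials onto $\mathcal C$.*

*Proof.* An accepted polynomial gives an element of $\mathcal C$ by Propositions 3.1 and 2.1. Conversely, the polynomial of a curve in $\mathcal C$ is collected, by Proposition 2.1 and Lemma 2.2, and accepted, by (N3). The curve determines $\{f,{}^\sigma f\}$, hence $h_1$ and $h_2$, hence $P$. $\square$

The next result explains why one can increase $M$ instead of sieving. It gives no bound for $M$, and nothing else in this paper depends on it.

**Proposition 3.3.** *For all large $M$ and all $P\in\mathcal P_M$, the jacobian $J=J(C_P)$ is $\mathbb Q$-isogenous to a power of $A_g$ for some newform $g$.*

*Proof.* The finite sets $\mathcal P_M$ decrease, so we may suppose that $P$ lies in all of them. By König's lemma, $P$ comes from an infinite sequence satisfying (1) exactly.

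For almost all $p$, the series $x$ and $y$ embed $\mathbb F_p(C_P)$ in $\mathbb F_p((q))$ with $dx\neq0$. The Cartier operator sends $\sum b_nq^n\,dq/q$ to $\sum b_{pn}q^n\,dq/q$, and $a_{pn}\equiv a_pa_n\pmod p$. So on the pair $h_1dq/q,\ h_2dq/q$ it acts by the matrix of multiplication by $a_p$ in the basis $1,a$. This matrix commutes with the matrix of $a$. Dually, the graph of $a$ in $\operatorname{Lie}(J\times J)$ is closed under $p$th powers modulo almost all $p$.

By [Bos01, Theorem 2.3], a Lie subalgebra with this property is the Lie algebra of an algebraic subgroup. Hence $\mathbb Q(a)$ embeds in $\mathbb Q\otimes\operatorname{End}_{\mathbb Q}J$, so $J$ is of $\mathrm{GL}_2$-type. Every abelian variety of $\mathrm{GL}_2$-type over $\mathbb Q$ is isogenous to a power of some $A_g$ ([Rib92], [KW09]). $\square$

## 4. Discarding by hand

**Theorem 4.1.** *Let $C\in\mathcal C$ have Nebentypus of order greater than 2. Then $C$ is $X_1(13)$, $X_1(18)$, or one of the sixteen curves*
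$$y^2=x^5+bx^4+bx^2-x,\qquad b=\pm1,\pm2,\pm5,\pm11,\tag{A}$$
$$\pm y^2=x^5+3tx^4+(6t-5)x^3+(3t-5)x^2-x,\qquad t=-1,0,1,3.\tag{B}$$

The value $b=2$ gives the classical equation $y^2=x(x^2+1)(x^2+2x-1)$ of $X_1(16)$.

Put $\rho=(1+\sqrt{-3})/2$. Under the hypothesis, $\mathcal O$ is $\mathbb Z[i]$ or $\mathbb Z[\rho]$. Call $z\in\mathcal O$ *$p$-admissible* if $|z|^2\le4p$ and either $\bar z$ is a unit multiple of $z$ or $|z|^2=p$. By (N2), $a_p$ is $p$-admissible. Up to conjugation we therefore have $a=k\alpha$, with $k\in\mathbb Z$ and $\alpha\in\{i,1+i,\rho,\sqrt{-3},1+\rho\}$.

An automorphism of $X_1(N)$ that preserves $\langle f,{}^\sigma f\rangle\,dq/q$ preserves $\mathbb C(x,y)$, and so descends to $C$. This applies to the Fricke involution and to the diamond operators. The operator $\langle d\rangle$ multiplies $f=h_2(x+a)$ by $\varepsilon(d)$ and ${}^\sigma f$ by $\varepsilon(d)^{-1}$, so it fixes $W$. Hence $P$ is a linear combination of the three polynomials $(x+a)^j(x+\bar a)^{6-j}$, where $j=1,3,5$ for $\mathbb Z[i]$ and $j=0,3,6$ for $\mathbb Z[\rho]$.

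Expanding these polynomials gives the following relations when $k=1$. For general $k$, replace each $c_j$ by $c_j/k^j$. The blank entries are not needed.

| $\alpha$ | $c_3$ | $c_4$ | $c_5$ | $c_6$ |
|---|---|---|---|---|
| $i$ | $0$ | $c_2$ | $-c_1$ | $c_0$ |
| $1+i$ | $4c_2-10c_1+20c_0$ | $7c_2-25c_1+60c_0$ | $6c_2-26c_1+72c_0$ | $2c_2-10c_1+32c_0$ |
| $\rho$ | $2c_2-5c_1+10c_0$ | $c_2-5c_1+15c_0$ | $6c_0-c_1$ | $c_0$ |
| $\sqrt{-3}$ | $-10c_1$ | $45c_0-2c_2$ | $9c_1$ | $c_2+18c_0$ |
| $1+\rho$ | $6c_2-25c_1+90c_0$ | $13c_2-75c_1+315c_0$ | | |

### 4.1. Degree five

Here $e=2$, $a=a_3$ and $a_9=a^2-3\varepsilon(3)$, where $\varepsilon(3)$ is $a/\bar a$ or $0$.

**Lemma 4.2.** *$P$ has a root outside $\mathbb Q\cup\{-a,-\bar a\}$.*

*Proof.* The Fricke involution exchanges the lines spanned by $f$ and ${}^\sigma f$, and takes $P_\infty$ to $\pi(0)$. So $\pi(0)$ is a Weierstrass point at which $f/{}^\sigma f=(x+a)/(x+\bar a)$ is finite and nonzero. Since $\langle d\rangle$ multiplies this function by $\varepsilon(d)^2$, some $\langle d\rangle$ moves $\pi(0)$. But $\pi(\langle d\rangle0)$ is a Galois conjugate of $\pi(0)$, so $\pi(0)$ is not rational. $\square$

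The substitution $a_n\mapsto(-1)^{(n-1)/2}a_n$ replaces $P(x)$ by $-P(-x)$. It preserves (N1), (N2), (2), the table and the conclusion of Lemma 4.2, which are all that we use. So we may assume $k>0$, provided that at the end we add the twists by $-1$.

For $\mathbb Z[i]$ write $a_5=X+Yi$ and $\operatorname{Im}a_7=Y'$. For $\mathbb Z[\rho]$ write $a_5=(X+Y\sqrt{-3})/2$ and $\operatorname{Im}a_7=Y'\sqrt3/2$. Then $X,Y,Y'$ are integers with $|X|\le8$, $|Y|\le4$ and $|Y'|\le6$.

Let $L$ be the set of 5-admissible $(X,Y)$ with $X\equiv-Y^2\pmod5$ in the first ring, and with $X\equiv3Y^2\pmod5$ in the second. Respectively,
$$L=\{(0,0),(-1,\pm1),(1,\pm2)\},\qquad L=\{(0,0),(3,\pm1),(2,\pm2),(-3,\pm3)\}.$$
Note also that $Y$ is even when $a\in\{2i,2\rho,\sqrt{-3}\}$, since otherwise $3v_5^3$ would be the only term of (5) with denominator 8.

In each case below, the equation for $Y'$ is (4) combined with the table, and membership of $\pm L$ is its reduction modulo 5.

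(i) *Case $a=ki$, $k\le3$.* Here $5kY'=7k^2X+2Y^2$, $v_9=0$ and $c_5=-k^4$.

* If $k=1$, then $(X,Y)\in L$ and $u_9\in\{2,-1\}$. For $(1,\pm2)$, (5) gives $a_7=\mp4+3i$, which is not admissible. For $(0,0)$ and $(-1,\pm1)$ it gives $a_7=0$ and $a_7=\pm1-i$. Then (6) gives $9v_{11}=11u_9-1$ and $9v_{11}=11u_9+17$ respectively, which is impossible in integers.
* If $k=2$, then $(X,Y)\in-L$ and $Y$ is even. So $P$ is $x(x^2-4)(x^2+4)$ or $x(x\mp1)(x\pm4)(x^2+4)$, contrary to Lemma 4.2.
* If $k=3$, then $(X,Y)\in-L$ and $3\mid Y$, so $a_5=a_7=0$. As $u_9=-6$, (6) gives $\operatorname{Im}a_{11}=-49$, which is too large.

(ii) *Case $a=k(1+i)$, $k\le2$.*

* If $k=2$, then $5Y'=14X+10Y+Y^2-80$ with $(X,Y)\in-L$. So $Y'\le-11$, which is impossible.
* If $k=1$, then $5Y'=7X+5Y+2Y^2-10$ with $(X,Y)\in L$, and $v_9=-1$. For $Y=-1$, (5) gives $a_7=-4-4i$, which is too large. So $Y\in\{0,1,\pm2\}$, and $P(x-1)$ is the polynomial in (A) with $b=3Y-5$.

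(iii) *Case $a=k\rho$, $k\le3$.* Here $10kY'=7k^2X+5k^2Y+4Y^2-10k^4$.

* If $k=2$ or $3$, then $(X,Y)\in-L$, with $Y$ even for $k=2$. In both cases $Y'\le-8$, which is impossible.
* If $k=1$, then $(X,Y)\in L$, $v_9\in\{-2,1\}$, and (5) reads
$$9u_7=7v_9+5-9YY'+3(Y^3-Y).$$
Reduction modulo 9 forces $v_9=-2$. The values $Y=2$ and $Y=-3$ give the inadmissible $a_7=-5+3\rho$ and $a_7=-12-\rho$. The value $Y=-2$ is excluded in section 5. Otherwise $P$ is the polynomial in (B) with $t=Y$.

(iv) *Case $a=k\sqrt{-3}$, $k\le2$.* Here $5kY'=7k^2X+Y^2-20k^4$, which gives $Y'<-6$ if $k=2$. If $k=1$, then $(X,Y)\in-L$ with $Y$ even, and $v_9=0$. For $(-2,\pm2)$, (5) gives $a_7=\pm4-3\sqrt{-3}$, which is too large. For $(0,0)$ we get $P=x(x^2-1)(x^2-9)$, contrary to Lemma 4.2.

(v) *Case $a=k(1+\rho)$, $k\le2$.* If $k=2$, then $5Y'=7X+15Y+Y^2-200$, so $Y'<-6$. If $k=1$, then $v_9\in\{0,3\}$, whereas (5) requires $7v_9+75\equiv0\pmod9$.

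### 4.2. Degree six

Here $e=1$ and $a=a_2$. We use the classical action of the Hecke operators on cusps, as in the theory of the Eisenstein ideal [Maz77].

**Lemma 4.3.** *There is an ideal $\mathfrak a\subset\mathcal O$ which contains $\lambda_p=p+\varepsilon(p)-a_p$ for every prime $p$ and has index at least 7. If $\varepsilon$ has order 6, the index is at least 13.*

*Proof.* Choose $d$ such that $\varepsilon(d)$ generates the image of $\varepsilon$. Then $\mathcal O=\mathbb Z[\varepsilon(d)]$ acts on $J(C)$ through $\langle d\rangle$. Put $P_j=\langle d\rangle^jP_\infty$, and let $\mathfrak a$ be the annihilator of $D=P_1-P_0$.

We have $P_1=\pi(z_0)$ for a cusp $z_0=n/(pN)$ with $n$ prime to $pN$. The integral $I(z)=\int_\infty^zf\,dq/q$ satisfies
$$a_pI(z)=\sum_{j=0}^{p-1}I\Big(\frac{z+j}p\Big)+\varepsilon(p)I(pz),$$
and the conjugate relation holds for ${}^\sigma f$. The cusps $(z_0+j)/p$ and $pz_0$ are all $\Gamma_1(N)$-equivalent to $z_0$. Hence $\lambda_pD=0$.

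An automorphism fixing $P_\infty$ scales the nonzero values of $f\,dq/q$ and ${}^\sigma f\,dq/q$ at that point by the same factor. If it is a diamond operator, it is therefore $1$ or $\iota$, and $\iota$ moves $P_\infty$. So $P_0,P_1,P_2$ are distinct. None is a Weierstrass point, and at most one pair of them is exchanged by $\iota$.

Distinct linearly equivalent effective divisors of degree two are canonical. Hence the six differences $P_j-P_l$ with $j\ne l$ are distinct nonzero elements of $\mathcal OD$. In order 6, the same argument applies to $P_0,\dots,P_3$ and gives twelve. $\square$

By (N2), $|a|^2\le8$, and either $\varepsilon(2)=a/\bar a$, or $\varepsilon(2)=0$ and $|a|^2\le2$. The condition $|\lambda_2|^2\ge7$ leaves seven cases up to conjugation.

| case | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $a$ | $-1-i$ | $-\rho$ | $-2-2i$ | $-2\rho$ | $-1-i$ | $-\rho$ | $-1-\rho$ |
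| $\varepsilon(2)$ | $i$ | $\rho^2$ | $i$ | $\rho^2$ | $0$ | $0$ | $\rho$ |
| $a_4$ | $0$ | $1+a$ | $-6-3a$ | $-2-a$ | $-2-2a$ | $-1-a$ | $-1-a$ |

In cases 1 and 2, the values of $c_3$ given by (3) and by the table of relations differ by 4 modulo 8. In cases 3 and 4, we have $u_n\in\mathbb Z$ and $v_n\in\frac12\mathbb Z$. Comparing the two values of $c_3$ modulo 4 gives $v_3\in\mathbb Z$, hence $v_6\in\mathbb Z$. Then $c_4$ is odd by (3) and even by the table. So these four cases do not occur.

In cases 5, 6 and 7, $\mathfrak a=(\lambda_2)$ has index 10, 7 and 19. We find $a_3$ by running through the values of $\varepsilon(3)$ and solving $\lambda_3\in\mathfrak a$ subject to (N2). The two expressions for $c_3$ and $c_4$ then give $a_5$.

* *Case 5.* Here $i\equiv7\pmod{\mathfrak a}$, and $a_3\in\{-1+i,\,0,\,-i\}$. The last two values give $a_5=-i$ and $a_5=0$. For neither does a value of $\varepsilon(5)$ allowed by (N2) put $\lambda_5$ in $\mathfrak a$. So $a_3=-1+i$.
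* *Case 6.* Here $\rho\equiv5\pmod{\mathfrak a}$, and $\varepsilon$ has order 3 by Lemma 4.3. We get $a_3\in\{\rho-2,\,1-\rho,\,-3,\,3\rho-3,\,0\}$. The last four values give $a_5=2+\rho$, $5+7\rho$, $14-11\rho$ and $\rho^2$. The first three of these are inadmissible. For the fourth, $\varepsilon(5)\in\{0,\rho^4\}$ and $\lambda_5\notin\mathfrak a$. So $a_3=\rho-2$.
* *Case 7.* Here $\rho\equiv8\pmod{\mathfrak a}$, and the only solution is $a_3=2\rho-2$.

The polynomial $P$ is determined by $a,c_1,c_2$, hence by $a_2,a_3,a_4$. So there are at most three curves with $e=1$. The genus two curves $X_1(16)$, $X_1(18)$ and $X_1(13)$ are three such curves, since their newforms have Nebentypus of order 4, 3 and 6 and have $a_2\ne0$. Together with the next section, this proves Theorem 4.1.

## 5. An example

It remains to exclude $Y=-2$ in case (iii) of section 4.1, that is, the curve
$$y^2=x^5-6x^4-17x^3-11x^2-x.$$
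It passes every condition on the $a_p$ with $p\le11$. We have $a_3=\rho$, $a_5=a_9=2-2\rho$, $a_7=\rho-1$ and $a_{15}=2$, so
$$\begin{aligned}H&=1+2Q^2-Q^3+2Q^4+u_{11}Q^5+u_{13}Q^6+O(Q^7),\\ G&=1-2Q+Q^2-2Q^3+v_{11}Q^4+v_{13}Q^5+O(Q^7).\end{aligned}$$
The coefficients of $Q^5$ and $Q^6$ in (2) give $v_{11}=3$ and $11v_{13}-13u_{11}=16$. Thus $u_{11}\equiv3\pmod{11}$, and $|a_{11}|^2\le44$ forces $u_{11}=3$ and $v_{13}=5$. The coefficient of $Q^7$ now reads
$$-18-10u_{13}=5u_{13}-213.$$
Hence $a_{13}=13+5\rho$ has norm $259>52$, contrary to (N2). $\square$

## Appendix

The curves of Theorem 4.1 are exactly the eighteen entries of [GG03, Table 1] whose Nebentypus has order greater than 2. Besides $C_{13}$ and $C_{18}$, the labels are as follows. They are not used in the proofs.

| $\lvert b\rvert$ in (A) | $1$ | $2$ | $5$ | $11$ |
|---|---|---|---|---|
| $b>0$ | $C_{160,C}$ | $C_{16}$ | $C_{928,A}$ | $C_{160,E}$ |
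| $b<0$ | $C_{160,D}$ | $C_{64,B}$ | $C_{928,B}$ | $C_{160,B}$ |

| $t$ in (B) | $-1$ | $0$ | $1$ | $3$ |
|---|---|---|---|---|
| sign $+$ | $C_{592}$ | $C_{52}$ | $C_{112,A}$ | $C_{112,C}$ |
| sign $-$ | $C_{148}$ | $C_{208,A}$ | $C_{112,B}$ | $C_{28}$ |
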